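# Reconstructing Wightman functions with unbounded complex singularities: a sharp criterion and locality to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Kondo reconstructed the two-point Wightman function from a Euclidean propagator whose complex singularities lie in a bounded set. We replace their sufficient conditions by a necessary and sufficient one, in every dimension $d\ge2$. The continuation to real time exists, with polynomial bounds on each finite time interval, if and only if the propagator equals a Källén–Lehmann integral of indefinite sign up to $O(e^{-T|k|})$ for every $T$. For unbounded sets of complex masses, the optimal conditions are $\operatorname{Im}m=o(|m|)$ for holomorphy in the tube and $\operatorname{Im}m=O(\log|m|)$ for a distributional boundary value. We also determine the exact growth rate in time. Finally, we reconstruct all $n$-point functions, to every order of renormalized perturbation theory, for massive rational propagators with complex poles. They are Poincaré invariant and satisfy spacelike commutativity.

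## I. INTRODUCTION

Gluons are not observed as particles, and their propagator may record this fact in its analytic structure. Singularities away from the real $k^2$ axis occur in the Gribov–Zwanziger approach [1] and are suggested by numerical work in the Landau gauge [2]. They also characterize Lee–Wick models [3]. Since the gluon propagator is computed in Euclidean space, one has to ask what such singularities mean in real time.

The strongest rigorous answer known to us is that of Hayashi and Kondo [4], who continue in position space as Osterwalder and Schrader do [5]. They assume that the complex singularities are bounded and avoid the real axis, that the timelike discontinuity is a tempered distribution, and that the propagator vanishes at infinity. They obtain a Lorentz invariant, local two-point distribution that is neither tempered nor positive. They also remark, with a rough estimate, that infinite cuts might be admitted if these are strongly suppressed or approach the timelike axis fast enough.

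Two problems remain. First, the hypotheses are only sufficient, and a single loop already violates them. Second, spacelike commutativity of a scalar two-point function follows from its invariance, so locality is really tested only by higher functions.

Related work addresses other questions. Reflection positivity has been classified for rational propagators [6]. The operator formalism for complex ghosts was made covariant by Nakanishi [7] and has been developed further in [8]. Prescriptions for scattering amplitudes are compared in [9], where each is found to give up a standard property. Perturbative Wightman functions were constructed for real masses in [10].

We prove the following.

- **(A)** A necessary and sufficient condition for reconstruction, with no analyticity assumed of the propagator (Theorem 2).
- **(B)** The optimal regions for unbounded complex singularities (Theorems 4–6).
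- **(C)** The exact exponential growth rate of the Wightman function (Theorem 7). An example shows that, without a growth condition on the propagator, complex poles are compatible with temperedness.
- **(D)** Violation of positivity without any such growth condition (Theorem 8).
- **(E)** Holomorphy in the tube, boundary values, Poincaré invariance and locality for all renormalized perturbative $n$-point functions with complex masses (Theorems 11 and 12).

Several ideas come from elsewhere. Logarithmic regions are familiar from hyperbolic convolution equations and distribution semigroups [11]. Working modulo exponentially small terms is the idea of the asymptotic Laplace transform [12]. For (E) we combine Speer's analytic renormalization [13], Bernstein's functional equation [14], and a complex version of the Schwinger–Keldysh contour [15].

Section II motivates the statements. Section III treats two-point functions and Sec. IV treats $n$-point functions. Sections V and VI contain a summary and a discussion. The Appendix states the standard results that we use.

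## II. PRELIMINARY DISCUSSION

This section is heuristic, and no proof depends on it.

In $0+1$ dimensions, a pole $1/(k^2+m^2)$ gives $e^{-mw}/2m$ at complex Euclidean time $w=\tau+it$, and

$$|e^{-mw}|=e^{t\operatorname{Im}m-\tau\operatorname{Re}m}.$$

For infinitely many masses, these terms stay bounded at each $w$ with $\tau>0$ if $\operatorname{Im}m=o(|m|)$. At $\tau=0$ they grow like a power of $|m|$, which a test function can absorb, if $\operatorname{Im}m=O(\log|m|)$.

The positions of the poles cannot decide the matter for an individual propagator, since the residues may be very small. A better guide is the identity

$$\frac1{k^2-k_0^2}=\frac{1-e^{-T(k-k_0)}}{k^2-k_0^2}+\frac{e^{-T(k-k_0)}}{k^2-k_0^2},\qquad \operatorname{Re}k_0>0 .$$

The first term is holomorphic for $\operatorname{Re}k>0$, so it has only timelike singularities in $k^2$. The second is exponentially small on the Euclidean axis.

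Unbounded singularities arise at once in perturbation theory. For $d=3$, the loop with two lines of mass $m$ is $(4\pi k)^{-1}\arctan(k/2m)$. Its cut starts at $k^2=-4m^2$ and must reach either infinity or the real axis. Both possibilities are excluded in [4].

## III. COMPLEX SINGULARITIES: CRITERION AND PROPERTIES

### A. Definition and criterion

#### 1. Assumptions and notation

Let $d\ge2$. Our only standing assumption is that the Schwinger function $S\in\mathscr S'(\mathbb R^d)$ is rotation invariant. Its Fourier transform is the propagator $D$.

We write $\nu=d/2-1$, $\langle k\rangle=(1+k^2)^{1/2}$ and $H=\{\operatorname{Re}w>0\}$. The constants $C,N$ may change from line to line. The inverse Fourier transform of $1/(k^2+m^2)$, $\operatorname{Re}m>0$, is $G_m(|x|)$, where

$$G_m(w)=(2\pi)^{-d/2}(m/w)^\nu K_\nu(mw).$$

The tube is $\mathcal T=\mathbb R^d-iV_+$, and $e_0$ is the unit time vector. For $z=(z^0,\vec z)$ put $z_E=(\vec z,iz^0)$. We call $z$ Euclidean if $z_E$ is real. On $\mathcal T$ we have $z_E^2\notin(-\infty,0]$, so $r(z)=\sqrt{z_E^2}$ maps $\mathcal T$ holomorphically into $H$.

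For real vectors $a,b$ and for $\eta\in V_+$,

$$\bigl|\operatorname{Im}\sqrt{(a+ib)^2}\bigr|\le|b|,\qquad \operatorname{Re}\sqrt{(a+ib)^2}\ge|a|-|b|,\qquad \operatorname{Re}r(\xi-i\eta)\ge\sqrt{\eta^2}.\tag{1}$$

Here $(a+ib)^2$ is the Euclidean square, while $\xi^2$ and $\eta^2$ always denote Minkowski squares. All three inequalities follow from $2(\operatorname{Re}\sqrt\zeta)^2=|\zeta|+\operatorname{Re}\zeta$ and $2(\operatorname{Im}\sqrt\zeta)^2=|\zeta|-\operatorname{Re}\zeta$. For the third, pass to the frame $\vec\eta=0$ and note that adding $\vec\xi^{\,2}$ to $\zeta$ does not decrease $|\zeta|+\operatorname{Re}\zeta$.

#### 2. Reconstructible propagators

A *tube continuation* of $S$ is a holomorphic function $W$ on $\mathcal T$ with $W(-i\tau,\vec x)=S(\vec x,\tau)$ for $\tau>0$.

**Lemma 1.** (a) A tube continuation exists if and only if $S(x)=s(|x|)$ for $x\ne0$, with $s$ holomorphic in $H$. In that case $W=s\circ r$.

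(b) The limit of $W(\xi-i\eta)$ as $\eta\to0$ in $V_+$ exists in $\mathscr D'(\mathbb R^d)$ if and only if a bound $|s(w)|\le C(\operatorname{Re}w)^{-N}$ holds on each bounded subset of $H$.

*Proof.* (a) Given $W$, set $s(w)=W(-iw,\vec0)$. Rotation invariance gives $S=s(|x|)$. The functions $W$ and $s\circ r$ agree at Euclidean points, hence everywhere. The converse is immediate.

(b) Assume the bound. By (1), $|W(z-i\tau e_0)|\le C\tau^{-N}$ for $0<\tau\le1$ and bounded $z\in\mathcal T$. Taylor's formula gives

$$W(z)=\sum_{j=0}^{N}\frac{(i\partial_0)^j}{j!}W(z-ie_0)+\frac{(i\partial_0)^{N+1}}{N!}\int_0^1\tau^NW(z-i\tau e_0)\,d\tau.\tag{2}$$

The functions being differentiated are continuous up to $\eta=0$, so the limit exists.

Conversely, suppose the limit exists. The distributions $W(\cdot-i\eta)$ with bounded $\eta$ and $|\vec\eta|\le\eta^0/2$ then form a weakly bounded family. By the Banach–Steinhaus theorem they obey a common finite-order estimate on each compact set. Write $s(\tau+it)$ as a smooth radial average of $W$ over the ball of radius $\tau/10$ about $(t-i\tau,\vec0)$. The estimate gives $|s(\tau+it)|\le C\tau^{-N}$. ∎

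Since $W=s\circ r$, real and complex Lorentz invariance hold in every dimension. So does $W(\xi)=W(-\xi)$ for spacelike $\xi$.

**Definition.** $D$ is *reconstructible* if $s$ is holomorphic in $H$ and, for each $T>0$,

$$|s(w)|\le C_T(1+|w|)^{N_T}(\operatorname{Re}w)^{-N_T}\qquad(w\in H,\ |\operatorname{Im}w|\le T).\tag{3}$$

By (1), this is equivalent to $|W(t-i\tau,\vec x)|\le C(1+\tau+|\vec x|)^N\tau^{-N}$ on each interval $|t|\le T$. Thus we ask for the usual Wightman bound on finite time intervals and impose nothing as $t\to\pm\infty$. The boundary value exists by Lemma 1.

#### 3. Asymptotic spectral representation

A *Källén–Lehmann (KL) function* will mean

$$P(k^2)+(1-k^2)^n\int_0^\infty\frac{\rho(m)\,dm^2}{(1+m^2)^n(m^2+k^2)}.\tag{4}$$

Here $P$ is a polynomial, $\rho$ is continuous and polynomially bounded on $[0,\infty)$, and $n$ is so large that $\rho\,(1+m^2)^{-n}$ is integrable in $m^2$. No positivity is required.

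If the integral is cut off at finite $m$, the subtractions change it by a polynomial. Removing the cutoff shows that, for $x\neq0$, the inverse Fourier transform of (4) is $\int\rho(m)G_m(|x|)\,dm^2$.

**Theorem 2.** $D$ is reconstructible if and only if, for every $T>0$,

$$D=D_T+R_T,\qquad D_T\text{ a KL function},\qquad e^{T\langle k\rangle}R_T\in\mathscr S'(\mathbb R^d).\tag{5}$$

*Proof.* Assume (5). By (A1), $\int\rho(m)G_m(w)\,dm^2$ is holomorphic in $H$ and satisfies (3). The inverse transform of $R_T$ is

$$(2\pi)^{-d}\bigl\langle e^{T\langle k\rangle}R_T,\;e^{ikx-T\langle k\rangle}\bigr\rangle .$$

It is holomorphic for $|\operatorname{Im}x|<T$ and polynomially bounded on smaller closed tubes. Setting $x=(\vec0,w)$ and letting $T$ increase proves (3).

For the converse, fix $T$ and put $f(u)=s(\sqrt u)$ on $\mathbb C\setminus(-\infty,0]$.

*Step 1: separating the singularities of proper time below $T$.* We have $\operatorname{Im}u=2\operatorname{Re}\sqrt u\,\operatorname{Im}\sqrt u$. Hence (3) gives $|f(u)|\le C|\operatorname{Im}u|^{-N}$ for $|u|\le T^2+2$.

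Take an integer $p\ge\max(N+2,d)$ and a $p$-fold primitive $f_p$ of $f$ in the cut plane. Vertical integration shows that $f_p$ has continuous boundary values from above and from below near $[-T^2,0]$. Put

$$\sigma(a)=\frac{f_p(-a-i0)-f_p(-a+i0)}{2\pi i}.$$

The function $f_p(u)-\int_0^{T^2}\sigma(a)(u+a)^{-1}da$ has no jump across $(-T^2,\infty)$, so it is holomorphic there. Differentiating $p$ times gives

$$f=f_1+f_2,\qquad f_1(u)=(-1)^pp!\int_0^{T^2}\frac{\sigma(a)\,da}{(u+a)^{p+1}},$$

with $f_2$ holomorphic in $\mathbb C\setminus(-\infty,-T^2]$.

*Step 2: the KL part.* Let $\lambda=p-\nu>0$. By (A2),

$$(w^2+a)^{-p-1}=c\int_0^\infty m^{2\lambda}\,\frac{J_\lambda(m\sqrt a)}{(m\sqrt a)^\lambda}\,G_m(w)\,dm^2,$$

where $c$ depends only on $p$ and $d$. The quotient is bounded. Hence $f_1(w^2)=\int\rho(m)G_m(w)\,dm^2$ with $\rho$ continuous and $O(m^{2\lambda})$.

*Step 3: the remainder.* For $T'<T$, the function $f_2(w^2)$ is polynomially bounded on $|\operatorname{Im}w|\le T'$. This follows from holomorphy for bounded $w$, and from (3) and the formula for $f_1$ for large $w$. By (1), $f_2(x^2)$ is therefore holomorphic and polynomially bounded on $|\operatorname{Im}x|\le T'$.

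Shifting $x$ shows that its Fourier transform $R$ satisfies $e^{yk}R\in\mathscr S'$ for all real $y$ with $|y|<T$. Choose finitely many such $y_j$ with $\max_jy_jk\ge T'|k|$ for all $k$. Then $e^{T'\langle k\rangle}/\sum_je^{y_jk}$ is bounded together with all its derivatives. Hence $e^{T'\langle k\rangle}R\in\mathscr S'$.

These two parts reproduce $S$ for $x\ne0$. What remains is an invariant distribution supported at $0$, and it is absorbed into $P(k^2)$. Since $T'<T$ are arbitrary, (5) follows. ∎

### B. Properties of unbounded complex singularities

From now on $k$ also denotes $\sqrt{k^2}$, and $F(k)=D(k^2)$. A singularity at $k^2=-m^2$ lies at $\operatorname{Re}k=|\operatorname{Im}m|$, $|\operatorname{Im}k|=\operatorname{Re}m$.

Let $\varphi$ be a nondecreasing $C^1$ function on $[0,\infty)$ with bounded derivative and $\varphi(0)=b>0$. Put

$$\Omega_\varphi=\{q:\operatorname{Re}q\ge\varphi(|\operatorname{Im}q|)\}.$$

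We say that $D$ is *regular in* $\Omega_\varphi$ if it equals $F(|k|)$ near $\{|k|\ge b\}$, where $F$ is holomorphic near $\Omega_\varphi$ and polynomially bounded on it. Arbitrary singularities with $|\operatorname{Im}m|<\varphi(\operatorname{Re}m)$ are allowed, including tachyonic ones.

We call $\Omega_\varphi$ *logarithmic* if $\varphi(v)=b+a\log(1+v)$ with $a\ge0$. Every propagator considered in [4] is regular in such a region with $a=0$.

#### 1. A contour formula

Define $h_\pm(\zeta)=\frac12(2\pi)^{d/2}\zeta^{-\nu}H_\nu^{(1,2)}(\zeta)$, and let $C_\pm$ be the paths $\varphi(v)\pm iv$, $v\ge0$. We shall use the next lemma in both directions of the Fourier transform.

**Lemma 3.** Let $U\in\mathscr S'(\mathbb R^d)$ be rotation invariant and equal to $u(|x|)$ near $\{|x|\ge b\}$. Suppose that $u$ is holomorphic near $\Omega_\varphi$ and that $|u(q)|\le C|q|^Ne^{\gamma|\operatorname{Im}q|}$ on $\Omega_\varphi$, with $\gamma\ge0$. Then, for $w=|y|>\gamma$,

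$$\hat U(y)=E_b(w)+\sum_\pm\int_{C_\pm}u(q)\,q^{d-1}h_\pm(qw)\,dq,\tag{6}$$

where $E_b(w)=\langle U-u\,1_{|x|>b},\,e^{-iwx_d}\rangle$ is entire.

*Proof.* The distribution $U-u1_{|x|>b}$ has compact support and gives $E_b$. In the rest, replace $u$ by $ue^{-\epsilon q}$. Its transform is

$$\int_b^\infty u(q)e^{-\epsilon q}q^{d-1}\,[h_+(qw)+h_-(qw)]\,dq .$$

By (A3), between the real axis and $C_\pm$ the respective integrand is bounded by a polynomial times $e^{-\epsilon\operatorname{Re}q-(w-\gamma)|\operatorname{Im}q|}$. We may therefore move the two integrals to $C_\pm$. The limit $\epsilon\to0$ is locally uniform in $w>\gamma$. ∎

#### 2. Holomorphy in the tube and boundary value

**Theorem 4.** (a) Suppose that for each $\epsilon>0$ there is a $b$ such that $D$ is regular in $\Omega_\varphi$ with $\varphi(v)=b+\epsilon v$. Then $S$ has a tube continuation.

(b) If $D$ is regular in a logarithmic region, then $D$ is reconstructible.

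*Proof.* Apply Lemma 3 to $U=(2\pi)^{-d}D$ with $\gamma=0$, and let $w=\tau+it$ be complex. The Paley–Wiener bound for $E_b$ and (A3) give

$$|s(w)|\le C(1+|w|)^Ne^{b|t|}+C(1+|w|^{-d})\int_0^\infty(1+v)^Ne^{\varphi(v)|t|-v\tau}\,dv.\tag{7}$$

In case (a), the integral converges locally uniformly for $\tau>\epsilon|t|$. These sectors exhaust $H$.

In case (b), put $M=N+a|t|+1$ and $\tau_1=\min(\tau,1)$. The integral is at most

$$e^{1+b|t|}\,\Gamma(M)\,\tau_1^{-M},\tag{8}$$

which proves (3). ∎

Neither region can be enlarged, even for real propagators with simple poles.

**Theorem 5.** Let $m_j$ be distinct, with $|m_j|\to\infty$ and $0<\arg m_j\le\theta<\pi/2$. For $Z\in\ell^1$ put

$$D_Z=\sum_j\left[\frac{Z_j}{k^2+m_j^2}+\frac{Z_j^*}{k^2+m_j^{*2}}\right].$$

(a) Every $D_Z$ has a tube continuation if and only if $\operatorname{Im}m_j=o(|m_j|)$.

(b) Every $D_Z$ has a tube continuation with a boundary value in $\mathscr D'$ if and only if $\operatorname{Im}m_j=O(\log|m_j|)$.

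When one of these conditions fails, the corresponding property holds only for a meagre set of $Z$.

*Proof.* Under the stated conditions, a large enough $b$ keeps all poles at distance at least $1$ from the relevant $\Omega_\varphi$. Then $D_Z$ is bounded there, and Theorem 4 applies.

For the converses, note that for each $w>0$,

$$s_Z(w)=\sum_j\bigl[Z_jG_{m_j}(w)+Z_j^*G_{m_j^*}(w)\bigr]$$

is a continuous real-linear function of $Z$.

Consider (b). Let $\Delta=\{0<\operatorname{Re}w<2,\ |\operatorname{Im}w|<2\}$. For integers $C,N$, let $A_{C,N}$ be the set of $Z$ such that $s_Z$ extends holomorphically to $\Delta$ with $|s_Z|\le C(\operatorname{Re}w)^{-N}$. This set is convex and symmetric, and it is closed by Montel's theorem. By Lemma 1, these sets cover all $Z$ that give a boundary value.

If such $Z$ form a non-meagre set, some $A_{C,N}$ contains a ball about $0$. Choose $Z$ with a single nonzero entry, first real and then imaginary. This gives

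$$|G_{m_j}(w)|\le C'(\operatorname{Re}w)^{-N}\qquad\text{for all }j\text{ and all }w\in\Delta .$$

At $w=|m_j|^{-1}+i$, the asymptotic form in (A1) yields $e^{\operatorname{Im}m_j}\le C''|m_j|^{N+1}$ for large $j$.

For (a), fix $t>0$ and repeat the argument with $N=0$ on $\{\frac12<\operatorname{Re}w<2,\ |\operatorname{Im}w|<t+1\}$. At $w=1+it$ we obtain

$$t\operatorname{Im}m_j\le\operatorname{Re}m_j+O(\log|m_j|).$$

Since $t$ is arbitrary, $\operatorname{Im}m_j=o(|m_j|)$. Finally, $\ell^1$ itself is non-meagre by Baire's theorem. ∎

For a propagator obtained by resumming a self-energy that obeys a dispersion relation, the logarithmic condition is necessary individually.

**Theorem 6.** Suppose that $D=1/Q(k)$ for $k>c\ge1$, where $Q$ is holomorphic and polynomially bounded in $\operatorname{Re}k\ge c$. Then $D$ is reconstructible if and only if it is regular in a logarithmic region.

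*Proof.* Only necessity remains. Use (5) with $T=1$ and put $B=1-QD_1$. Since $|m^2+k^2|\ge(\operatorname{Re}k)^2$, the functions $D_1$ and $B$ are polynomially bounded in the half-plane. Thus $B$ is the Laplace transform of a distribution $g$ supported in $[0,\infty)$.

On the real axis $B=QR_1$, so $e^kB$ is a tempered distribution on $(c+1,\infty)$. Take a nonzero $\psi\ge0$ in $\mathscr D((0,1))$ and put $B_\psi(k)=\int\psi(u)B(k+u)\,du$. Then $e^kB_\psi$ is polynomially bounded on the real half-line and on $\operatorname{Re}k=c$. By the Phragmén–Lindelöf theorem in the two quadrants, it is polynomially bounded in the half-plane.

Now $B_\psi$ is the Laplace transform of $g(t)\int\psi(u)e^{-ut}du$, and the last factor never vanishes. Hence $\operatorname{supp}g\subset[1,\infty)$, and $|B(k)|\le C|k|^Ne^{-\operatorname{Re}k}$ in a right half-plane.

It follows that $|B|\le\frac12$ for $\operatorname{Re}k\ge b+2N\log(1+|\operatorname{Im}k|)$, if $b$ is large. In this region $1/Q=D_1/(1-B)$ is holomorphic and polynomially bounded. ∎

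#### 3. The growth rate in real time

Define, with $\inf\emptyset=\infty$,

$$\gamma_W=\inf\{\gamma>0:e^{-\gamma\langle\xi^0\rangle}W\in\mathscr S'\},\qquad\gamma_D=\inf\{b>0:D\text{ is regular in }\operatorname{Re}k\ge b\}.$$

**Theorem 7.** If $D$ is regular in a logarithmic region, then $\gamma_W=\gamma_D$.

The non-temperedness theorem of [4] is a special case, since a complex singularity forces $\gamma_D>0$. More precisely, a pole at mass $m$ forces $\gamma_W\ge|\operatorname{Im}m|$. Poles with unbounded $\operatorname{Im}m$ rule out every exponential bound.

*Proof.* We compare both numbers with the estimate

$$|s(w)|\le C(1+|w|)^N(\operatorname{Re}w)^{-N}e^{\gamma|\operatorname{Im}w|}\qquad(w\in H).\tag{9}$$

If $D$ is regular in $\operatorname{Re}k\ge\gamma$, then (7) with $\varphi\equiv\gamma$ gives (9). By (1) and (2), $e^{-\gamma\langle\xi^0\rangle}W$ is then tempered. Hence $\gamma_W\le\gamma_D$.

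Conversely, let $e^{-\gamma_0\langle\xi^0\rangle}W$ be tempered and let $\gamma>\gamma_0$.

*Step 1: restriction to the time axis.* The boundary value $\beta(t)=s(it+0)$ exists in $\mathscr D'(\mathbb R)$ by (3). In the open forward cone, $W(\xi)=\beta(t)$ with $t=\sqrt{\xi^2}$.

Take $g\in\mathscr D((1,\infty))$ and a test function $h(\vec\xi)$ of integral one supported in $|\vec\xi|<1$. Then

$$\langle\beta,g\rangle=\bigl\langle W,\;g(t)\,h(\vec\xi)\,\xi^0/t\bigr\rangle .$$

On the support, $0\le\xi^0-t\le1$ and all derivatives of $t(\xi)$ are bounded. So $e^{-\gamma_0t}\beta$ is tempered on $(1,\infty)$. The backward cone gives the corresponding statement on $(-\infty,-1)$.

By the structure theorem, $\beta$ is a $p$-th derivative of a continuous function that is $O(e^{\gamma|t|})$, for some $p$. A $p$-fold primitive $s_p$ of $s$ thus has a continuous boundary value of that size. It therefore extends continuously to $\bar H$.

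*Step 2: proof of (9).* For large $N$, the function $\Phi(w)=s_p(w)e^{i\gamma w}(1+w)^{-N}$ is bounded by some $M_0\ge1$ on both sides of the first quadrant. Integrating (7) and (8) along the segment from $1$ to $w$ gives, for $R\ge2$,

$$\log|\Phi(Re^{i\theta})|\le CR\,\bigl[\log R+\log(1/\cos\theta)\bigr].$$

The right side is integrable in $\theta$. Seen from a fixed point $w$, the harmonic measure of the arc of the quarter disc of radius $R$ has density $O(R^{-2})$ with respect to $d\theta$. Subharmonicity gives

$$\log|\Phi(w)|\le\log M_0+O(R^{-1}\log R).$$

Hence $|\Phi|\le M_0$ in the quadrant. The fourth quadrant is treated in the same way. Cauchy's estimate for $s=s_p^{(p)}$ now gives (9).

*Step 3: from (9) to regularity.* Apply Lemma 3 to $U=S$ with $\varphi\equiv b\le1$. It represents $F(k)$ for $k>\gamma$. The representation is holomorphic in $\operatorname{Re}k>\gamma$, and it is independent of $b$ by the identity theorem.

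For $\operatorname{Re}k\ge\gamma'>\gamma$, every term in (6) is at most

$$Cb^{-N}(1+|k|)^Ne^{b|\operatorname{Im}k|},$$

with $C,N$ independent of $b$. For the integrals this follows from (9) and (A3). For $E_b$, take $\chi\in\mathscr D(|x|<1)$ equal to one on $|x|\le\frac12$. Split the compactly supported distribution as

$$\chi(x/b)\,S+\bigl[1_{|x|\le b}-\chi(x/b)\bigr]s(|x|),$$

and use the finite order of $S$ for the first term and (9) for the second.

The choice $b=1/(1+|k|)$ gives a polynomial bound on $F$. Hence $\gamma_D\le\gamma$. ∎

Step 3 used only (9), and not the hypothesis of the theorem.

**Example: complex poles with a tempered Wightman function.** The growth hypothesis on $D$ cannot simply be dropped, here or in [4]. For nonreal $m$, put

$$s(w)=\bigl[G_m(w)+G_{m^*}(w)\bigr]\,\mathrm e(w^2),\qquad \mathrm e(u)=\pi^{-1/2}\int_{-\infty}^ue^{-v^2}dv .$$

Since $1-\mathrm e(x^2)=O(e^{-|x|^4})$, the propagator is a pair of complex poles plus an entire function of $k^2$. Condition (3) holds because $\mathrm e(w^2)$ is bounded in horizontal strips.

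For $|\xi^2|\ge1$, $W$ is a bounded function, because $\mathrm e(-\xi^2)$ overcomes the exponential growth in timelike directions. For the region near the light cone, the series of $K_\nu$ gives

$$s(w)=A_1(w^2)+A_2(w^2)\,w^{-2\nu}+A_3(w^2)\log w$$

with entire $A_i$. The functions $w^{-2\nu}$ and $\log w$ have tempered boundary values by (2). For $\chi\in\mathscr D(\mathbb R)$, the functions $\chi(\xi^2)A_i(-\xi^2)$ are multipliers of $\mathscr S'$. Hence $W$ is tempered.

#### 4. Violation of positivity

Positivity, in contrast, excludes complex singularities with no growth condition.

**Theorem 8.** Suppose that $S$ has a tube continuation with boundary value $W\in\mathscr D'$, and that $\int W(x-y)f^*(x)f(y)\,dx\,dy\ge0$ for all $f\in\mathscr D$. Then $W$ is tempered and satisfies the spectral condition. Moreover, $D$ is regular in every half-plane $\operatorname{Re}k\ge b>0$.

*Proof.* By the Bochner–Schwartz theorem, $W(\xi)=\int e^{-ip\xi}d\mu(p)$ with a positive tempered measure $\mu$. This measure is Lorentz invariant.

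Choose $\chi\in\mathscr D$ whose Fourier transform is nonnegative and at least $1$ on the unit ball. Then $\langle W,\chi e^{iq\xi}\rangle$ bounds the measure of the unit ball about $q$. Since $W$ is a boundary value from $\mathcal T$, this quantity decreases rapidly in the half-space $q^0\le0$. Hence $\mu(\{p^0\le0\})<\infty$.

If $p\notin\bar V_+$, then $p^0+\vec n\cdot\vec p<0$ for some unit vector $\vec n$. Boosts along $\vec n$ carry a small ball about $p$ to infinitely many disjoint subsets of $\{p^0<0\}$. These have equal measure, so the ball has measure zero. Thus $\operatorname{supp}\mu\subset\bar V_+$.

A holomorphic function is determined by its boundary value, so $s(w)=\int e^{-wp^0}d\mu(p)$. This satisfies (9) for every $\gamma>0$, and Step 3 above applies. ∎

## IV. HIGHER-POINT FUNCTIONS IN INTERACTING THEORIES

### A. Renormalized Euclidean amplitudes

Let $\Gamma$ be a finite graph with external vertices at $x_1,\dots,x_n$ and internal vertices at $y_1,\dots,y_p$. Write $X=(x,y)$. External vertices may have any valence, so composite operators are included. We assume that every component contains an external vertex and that no line joins a vertex to itself, as is the case after Wick ordering.

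A line $e$ carries $g_e(x_e)$, where $x_e\neq0$ is the difference of its endpoints. We take $g_e$ to be the inverse Fourier transform of

$$P_e(k)/Q_e(k^2),\qquad Q_e\ne0\text{ on }[0,\infty),\tag{10}$$

where $P_e$ and $Q_e$ are polynomials, and $k$ is again a vector. This allows complex poles of any order, as well as derivative couplings. The Gribov propagator $k^2/(k^4+M^4)$ and massive Lee–Wick propagators are examples.

Put $\kappa_\mu=|x|^{-\mu}K_\mu(m|x|)$. The Bessel recurrences read

$$\partial_i\kappa_\mu=-mx_i\kappa_{\mu+1},\qquad x^2\kappa_{\mu+1}=\kappa_{\mu-1}+\frac{2\mu}m\kappa_\mu.\tag{11}$$

By partial fractions and (11), $g_e$ is a finite combination of functions $\kappa_\nu$ and $\kappa_{\nu+1}$ with $\operatorname{Re}m>0$, with coefficients in $\mathbb C[x,1/x^2]$.

Introduce one complex parameter for each line, and set

$$u_\Gamma=\prod_eg_e(x_e),\qquad f=\prod_ex_e^2,\qquad f^\lambda=\prod_e(x_e^2)^{\lambda_e}.$$

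The following lemma is Bernstein's argument [14] applied to $u_\Gamma$.

**Lemma 9.** For every integer $L\ge1$ there are a nonzero polynomial $b(\lambda)$ and a differential operator $P$ in $X$, with coefficients polynomial in $(\lambda,X)$, such that

$$b(\lambda)\,f^\lambda u_\Gamma=P\bigl(f^{\lambda+L}u_\Gamma\bigr)\qquad\text{where }f\ne0.\tag{12}$$

*Proof.* Let $u_i$ be the finitely many products containing one factor $\kappa_\nu$ or $\kappa_{\nu+1}$ for each line, with one of the masses of that line. Let $\mathbb K=\mathbb C(\lambda)$ and $c=\deg f+1$, and put

$$M_l=\Bigl\{\sum_ip_i\,f^{\lambda-l}u_i:\ p_i\in\mathbb K[X],\ \deg p_i\le cl\Bigr\}.$$

We have $M_l\subset M_{l+1}$. By (11), coordinates and partial derivatives also map $M_l$ into $M_{l+1}$. Moreover, $\dim_{\mathbb K}M_l=O(l^{d(n+p)})$. By Bernstein's theorem, $\bigcup_lM_l$ is a module of finite length over the Weyl algebra $\mathcal A$.

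The descending chain of submodules $\mathcal A\,f^{\lambda+jL}u_\Gamma$ therefore becomes stationary. So $f^{\lambda+jL}u_\Gamma\in\mathcal A\,f^{\lambda+(j+1)L}u_\Gamma$ for some $j$. Shift every $\lambda_e$ by $-jL$ and clear denominators. ∎

When all $\operatorname{Re}\lambda_e$ are large, (12) holds as an identity of distributions on the whole space. For large $L$, $f^{\lambda+L}u_\Gamma$ is a continuous function of $X$ that is holomorphic in $\operatorname{Re}\lambda_e>-1$. Hence (12) continues $f^\lambda u_\Gamma$ meromorphically to a neighborhood of $\lambda=0$.

Following Speer [13], define $\mathcal Ru_\Gamma$ by taking the constant Laurent term in one $\lambda_e$ after another and averaging over all orders of the lines. This distribution extends $u_\Gamma$, and the prescription commutes with Euclidean motions and with relabelings.

It is a renormalization in the usual sense. Split the vertices into two sets, spanning subgraphs $\Gamma_1$ and $\Gamma_2$. Where no point of one set coincides with a point of the other,

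$$\mathcal Ru_\Gamma=(\mathcal Ru_{\Gamma_1}\otimes\mathcal Ru_{\Gamma_2})\prod_{e\text{ between the sets}}g_e ,$$

because the three factors depend on disjoint sets of parameters. This is the Euclidean Epstein–Glaser factorization condition [16]. Finite local counterterms add further graphs of the same type, so they are covered by everything below.

An iterated constant term of $h(\lambda)/b(\lambda)$ is a finite linear combination of Taylor coefficients of $h$. Apply this to (12) and move all derivatives to the left. We obtain a finite sum

$$\mathcal Ru_\Gamma=\sum_i\partial_X^{\alpha_i}\Bigl[p_i(X)\prod_es_{i,e}(|x_e|)\Bigr].\tag{13}$$

Here $p_i$ is a polynomial, and each $s_{i,e}(w)$ has the form $w^j(\log w)^lK_\mu(mw)$, with $j>\mu+1$ when $L$ is large.

Each $s_{i,e}$ is holomorphic in $H$ and continuous on $\bar H$. By (A1), with $\delta=\frac12\min\operatorname{Re}m>0$,

$$|s_{i,e}(w)|\le C_T\,e^{-\delta\operatorname{Re}w}\qquad(w\in\bar H,\ |\operatorname{Im}w|\le T).\tag{14}$$

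Every internal vertex is connected to an external one. The brackets in (13) therefore decay exponentially in $y$, locally uniformly in $x$. Integrate over $y$ with a smooth cutoff $\chi(\epsilon y)$, where $\chi(0)=1$, and let $\epsilon\to0$. Terms with $y$ derivatives vanish. The renormalized amplitude is the sum over the remaining terms,

$$S_\Gamma(x)=\sum_i\partial_x^{\alpha_i}I_i(x),\qquad I_i(x)=\int p_i(x,y)\prod_es_{i,e}(|x_e|)\,dy.\tag{15}$$

### B. Holomorphy in the tube and boundary values

Let $\mathcal T_n=\{(z_1,\dots,z_n):z_j-z_{j+1}\in\mathcal T\text{ for all }j\}$. Its Euclidean points are those with times $\tau_1>\dots>\tau_n$.

**Lemma 10.** Each integral $I=I_i$ in (15) continues holomorphically from these points to $\mathcal T_n$. The continuation extends continuously to $\mathcal T_n\cup\mathbb R^{dn}$.

*Proof. Step 1: the contour.* For $z\in\mathcal T_n$ define a path $c(v)$, $v\in\mathbb R$. Set $c(j)=z_j$, interpolate linearly on each $[j,j+1]$, and put

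$$c(v)=z_1-i(1-v)e_0\quad(v\le1),\qquad c(v)=z_n+i(v-n)e_0\quad(v\ge n).$$

Place the $a$-th internal vertex at $Y_a=c(v_a)+(0,\vec y_a)$, with real $v_a$ and $\vec y_a$. The $j$-th external vertex corresponds to $v=j$, $\vec y=0$.

Since $\mathcal T$ is a convex cone containing $-ie_0$, we have $c(v)-c(v')\in\mathcal T$ for $v<v'$. So for almost all parameter values, the difference $\zeta_e$ of the endpoints of each line, taken in the order of increasing $v$, lies in $\mathcal T$. Define

$$I(z)=\int p(z_E,Y_E)\prod_es_e\bigl(r(\zeta_e)\bigr)\prod_a\bigl[-i\dot c^{\,0}(v_a)\bigr]\,dv_a\,d\vec y_a.\tag{16}$$

For fixed parameters, $c$ is complex-affine in $z$, so the integrand is holomorphic in $z$.

At a Euclidean $z$, the map $(v,\vec y)\mapsto Y_E$ is a piecewise affine bijection of $\mathbb R^d$ with absolute Jacobian $-i\dot c^{\,0}>0$. Thus (16) reduces to (15).

*Step 2: convergence.* For $z$ in a bounded set,

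$$(Y_a)_E=(\vec y_a,-v_a)+O(1),$$

uniformly in the parameters. Hence $(\zeta_e)_E=\ell_e+O(1)$, where $\ell_e$ is the corresponding difference of the real vectors $(\vec y,-v)$. By (1),

$$|\operatorname{Im}r(\zeta_e)|\le T,\qquad\operatorname{Re}r(\zeta_e)\ge|\ell_e|-C .$$

By (14), the integrand is bounded by a polynomial times $\exp(-\delta\sum_e|\ell_e|)$. This majorant is integrable, and it does not depend on the distance of $z$ from the boundary of $\mathcal T_n$. Thus $I(z)$ is holomorphic.

The function $r$ extends continuously to $\mathcal T\cup\mathbb R^d$, with $r(\xi)=i\operatorname{sgn}(\xi^0)\sqrt{\xi^2}$ for timelike $\xi$. Dominated convergence gives the continuity of $I$ at real points. ∎

Differentiating as in (15), we obtain the following.

**Theorem 11.** For lines of the form (10), every renormalized amplitude $S_\Gamma$ continues holomorphically to $\mathcal T_n$. The continuation has a boundary value in $\mathscr D'(\mathbb R^{dn})$, which is a distribution of finite order.

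### C. Lorentz symmetry and locality

**Theorem 12.** Let $S_n$ be a finite linear combination of amplitudes $S_\Gamma$ that is Euclidean invariant and permutation symmetric. Then its boundary value $W_n$ is invariant under the restricted Poincaré group, and

$$W_n(\dots,x_j,x_{j+1},\dots)=W_n(\dots,x_{j+1},x_j,\dots)\quad\text{for spacelike }x_j-x_{j+1}.\tag{17}$$

In particular, this holds at every order for a scalar theory with a propagator of the form (10) and any invariant polynomial interaction.

*Proof. Step 1: invariance.* The infinitesimal Euclidean motions annihilate $W_n(z)$ at Euclidean points, and hence throughout $\mathcal T_n$. Their complex span contains the Poincaré algebra. So $W_n$ is constant along any path of complex Poincaré transformations that keeps the point in $\mathcal T_n$. Real restricted transformations preserve $\mathcal T_n$, which proves the first claim.

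*Step 2: extension across a spacelike pair.* Let $W'_n$ be $W_n$ with $z_j$ and $z_{j+1}$ exchanged. It is holomorphic in the permuted tube $\mathcal T_n'$.

Let $\mathcal N$ be the set of $z$ for which $a=z_j-z_{j+1}$ is real with $a^1>|a^0|$, while all other consecutive differences lie in $\mathcal T$. This set is convex and lies in the closure of both tubes. Consider the Euclidean rotation

$$\Lambda_\theta:\ (z^0,z^1)\mapsto(z^0\cos\theta-iz^1\sin\theta,\ z^1\cos\theta-iz^0\sin\theta).$$

It satisfies

$$-\operatorname{Im}\Lambda_\theta(a-i\eta)=\eta+\Bigl[\sin\theta\,(a^1,a^0,\vec0)-(1-\cos\theta)(\eta^0,\eta^1,\vec0)\Bigr].$$

For small $\eta$ and small $\theta>0$, the bracket lies in $V_+$. The other differences remain in the open set $\mathcal T$.

Each point of $\mathcal N$ is therefore the center of a ball $\mathcal B$ with the following two properties, for some $\theta>0$:

- $\Lambda_\theta\mathcal B\subset\mathcal T_n$.
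- $\Lambda_{\theta'}(\mathcal B\cap\mathcal T_n)\subset\mathcal T_n$ for $0\le\theta'\le\theta$.

By Step 1, $W_n(\Lambda_\theta z)$ extends $W_n$ holomorphically to $\mathcal B$. In the same way, after shrinking $\theta$ and $\mathcal B$, $W_n'(\Lambda_{-\theta}z)$ extends $W_n'$.

If two such balls intersect, their intersection is convex and meets $\mathcal N$, so it meets both tubes. The local extensions therefore agree. Both functions are thus holomorphic on a connected neighborhood of $\mathcal N$.

*Step 3: equality.* The set $\mathcal N$ contains Euclidean points with $\tau_j=\tau_{j+1}$. At all nearby Euclidean points, both extensions equal $S_n$, by rotation invariance and permutation symmetry. Hence they coincide on the whole neighborhood of $\mathcal N$.

Let $\psi\in\mathscr D(\mathbb R^{dn})$ be supported where $a=x_j-x_{j+1}$ satisfies $a^1>|a^0|$. By Theorem 11 the boundary values exist as joint limits in all imaginary parts. We may therefore send $\operatorname{Im}(z_j-z_{j+1})$ to zero first. For both $W_n$ and $W_n'$ this produces the same integral over points of $\mathcal N$. Sending the other imaginary parts to zero gives $\langle W_n,\psi\rangle=\langle W_n',\psi\rangle$.

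The argument applies to every wedge $\vec n\cdot\vec a>|a^0|$ with $|\vec n|=1$. These wedges cover the spacelike vectors, so a partition of unity proves (17). ∎

## V. SUMMARY

Reconstruction with polynomial bounds on finite time intervals is equivalent to the asymptotic spectral representation (5). For propagators that are polynomially bounded away from their singular region, the results are as follows.

| Location of the complex masses | Wightman function |
|---|---|
| $\operatorname{Im}m=o(\lvert m\rvert)$ | holomorphic in the tube |
| $\operatorname{Im}m=O(\log\lvert m\rvert)$ | boundary value in $\mathscr D'$ |
| $\lvert\operatorname{Im}m\rvert\le\gamma$ | growth rate at most $\gamma$ |

Each line is optimal, in the sense of Theorems 5 and 7. The class treated in [4] is a proper subclass of the last line. For massive rational propagators, holomorphy, Poincaré invariance and locality extend to all renormalized $n$-point functions at every order.

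## VI. DISCUSSION

### A. Relation to scattering amplitudes

Theorem 12 does not conflict with the Lorentz non-invariance of the Lee–Wick $S$ matrix [7], or with the difficulties of other prescriptions [9]. It concerns correlation functions at finite times. Scattering amplitudes require infinite times, where the exponential growth of Theorem 7 intervenes. For the correlation functions, neither loops nor renormalization introduce non-locality.

### B. Limitations

The results of Sec. IV hold order by order and say nothing about convergence of the series. They also require $\operatorname{Re}m>0$ on every line. Massless ghosts and the Landau-gauge projector therefore need an infrared regulator, whose removal we have not studied. Finally, we have not constructed a physical subspace with positive metric.

## APPENDIX: STANDARD RESULTS USED

**Bessel functions** [17]. For $\mu\ge0$ and $|\arg\zeta|\le\pi$,

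$$|K_\mu(\zeta)|\le C(1+|\zeta|^{-\mu-1})e^{-\operatorname{Re}\zeta},\qquad K_\mu(\zeta)\sim\sqrt{\pi/2\zeta}\;e^{-\zeta}\quad(|\zeta|\to\infty).\tag{A1}$$

For $\lambda,\nu\ge0$ and $b,w>0$,

$$\int_0^\infty m^{\lambda+\nu+1}J_\lambda(mb)K_\nu(mw)\,dm=\frac{(2b)^\lambda(2w)^\nu\,\Gamma(\lambda+\nu+1)}{(b^2+w^2)^{\lambda+\nu+1}}.\tag{A2}$$

For $-\pi/2\le\pm\arg\zeta\le\pi$,

$$|h_\pm(\zeta)|\le C(1+|\zeta|^{-d})\,e^{\mp\operatorname{Im}\zeta}.\tag{A3}$$

**Distributions** [18, 19].

1. Functions holomorphic on the two sides of an interval, with equal distributional boundary values, continue each other. A holomorphic function whose distributional boundary value is continuous is itself continuous up to the interval.
2. A function $B$ that is holomorphic and polynomially bounded in a right half-plane is the Laplace transform of a distribution supported in $[0,\infty)$. The support lies in $[T,\infty)$ if and only if $e^{Tk}B(k)$ is polynomially bounded in some right half-plane.
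3. (Bochner–Schwartz.) A distribution of positive type is the Fourier transform of a positive tempered measure.
4. Let $W$ be a boundary value from $\mathcal T$ with local power bounds, as in Lemma 1, and let $\chi\in\mathscr D$. Then $\langle W,\chi e^{iq\xi}\rangle$ decreases rapidly in every closed cone that meets $\bar V_+$ only at $0$ ([18], Theorem 8.1.6).

**Bernstein's theorem** [14]. Let $M$ be a module over the Weyl algebra in $N$ variables over a field of characteristic zero. Suppose that $M$ is an increasing union of subspaces $M_l$ with $\dim M_l=O(l^N)$, and that coordinates and derivatives map $M_l$ into $M_{l+1}$. Then $M$ has finite length.
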